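# Exact degree distribution of wave function networks in quantum Ising systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snapshots of a many-body state form a wave function network once nearby configurations are linked. Experiments and simulations find Poissonian degrees in weakly correlated states and power laws near phase transitions, with exponents known only from fits. Here we derive both laws for ground and thermal states of ferromagnetic transverse-field Ising models with square-summable correlations. For $N_r$ snapshots and spin correlation matrix $C$, the degrees are Poissonian when $\ln N_r\ll \mathrm{tr}\,C^2/\sqrt{\mathrm{tr}\,C^4}$. Under a nondegeneracy condition, this scale is sharp. When the critical fluctuations are Gaussian, we obtain the full limiting distribution. It is scale free with exponent $\alpha=1+\mathrm{tr}\,C^2/(2S^2\ln N_r)$, where $S$ is the peak of the structure factor. Every $\alpha>1$ occurs in the Lipkin–Meshkov–Glick ground state, and also in long-range lattice models with polynomially many snapshots. We further compute the intrinsic dimension of the data and relate it to $\alpha$ without free parameters.

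## I. Introduction

A quantum simulator with single-site readout returns a list of spin configurations. Mendes-Santos *et al.* [1] proposed to study this list as a network in which similar snapshots are linked. They found Poissonian (Erdős–Rényi) degrees in a quantum Ising paramagnet. Near the critical point, and in a Rydberg array driven through its transition, they found a scale-free distribution $P_k\propto k^{-\alpha}$. The construction has since been applied to classical Ising models [2], to the classification of one-dimensional phases [3], and to ergodicity breaking [4]. The last two works use the power law as a signature of criticality.

This evidence rests on histograms and qualitative arguments. To our knowledge, the degree distribution has not been derived for any interacting state in the undersampled regime. When do hubs appear, and what fixes $\alpha$?

Here we answer both questions for ferromagnetic quantum Ising models in the limit of many spins and many snapshots. Theorem 1 locates the number of snapshots at which the Poisson law fails. Theorem 2, the main result, gives the entire degree distribution when the soft modes are Gaussian, including its exponent. We verify its hypotheses in two models.

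The results also limit the use of a power law as a sign of criticality. Under standard critical scaling, the model simulated in Ref. [1] has asymptotically Poissonian degrees at its critical point for any polynomial number of snapshots. Conversely, a polarized product state has $P_k\propto 1/k$.

Several ideas come from earlier work. Networks with hidden node weights are known to have mixed Poisson degrees [5]. Hubs are known to arise in high-dimensional data with independent coordinates [6] and in thresholded Gaussian data [7]. Spectral ratios of the covariance control when dense Gaussian geometric graphs resemble Erdős–Rényi graphs [8]. Our contribution is to identify the hidden weight of an interacting quantum state and to determine its law, using the correlation inequalities of Refs. [9–12]. The longer proofs are in the appendices.

## II. Wave function networks: setting and Poisson regime

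*States and snapshots.* Consider $N$ spins with Hamiltonian

$$H=-\sum_{i<j}J_{ij}\sigma^z_i\sigma^z_j-g\sum_i\sigma^x_i,\qquad J_{ij}\ge0, \tag{1}$$

at inverse temperature $\beta\in[\beta_0,\infty]$, with $\beta_0>0$. The parameters may depend on $N$, provided $g$, $1/g$ and $\sum_jJ_{ij}$ stay bounded. Let $\mu$ be the law on $\{\pm1\}^N$ of a measurement in the $z$ basis. The data are $N_r$ independent samples of $\mu$. Further independent samples are denoted by $X,X',Y,Y'$.

*Network.* Two snapshots are linked if they differ in fewer than $R$ spins, that is, if their overlap $x\cdot y$ exceeds $Q=N-2R$. The fraction of nodes with $k$ links is $P_k$.

*Scales.* The matrix $C_{ij}=\langle\sigma_i^z\sigma_j^z\rangle$ has eigenvalues $S=S_1\ge S_2\ge\dots$. On a periodic lattice, these are the values of the structure factor. Define

$$\ell=\ln N_r,\quad V=\mathrm{tr}\,C^2,\quad t=\sqrt{2\ell/V},\quad \theta_a=t^2S_a^2,\quad \ell_*=\frac{V}{2\sqrt{\mathrm{tr}\,C^4}} . \tag{2}$$

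Thus $V$ is the variance of the overlap, and $\sum_a\theta_a^2=t^4\,\mathrm{tr}\,C^4=(\ell/\ell_*)^2$. All limits for model (1) are taken in the regime

$$N\to\infty,\qquad \ell\to\infty,\qquad V=O(N),\qquad \ell=O(\ell_*). \tag{3}$$

Since $\mathrm{tr}\,C^4\ge N$, we have $t=O(N^{-1/4})$. The letters $c,K$ denote positive constants independent of $N$.

*Cutoff.* We parametrize the cutoff by

$$\lambda_R=\frac{N_r^2\,e^{-t(N-2R)}}{\sqrt{4\pi\ell}} . \tag{4}$$

A cutoff, which may depend on the data, is *admissible* if $\ln\lambda_R$ is bounded in probability. In Theorems 1(a) and 2, this means exactly that the fraction of isolated nodes stays away from 0 and 1. The median nearest-neighbor distance is then admissible. The mean distance used in Ref. [1] is admissible whenever it gives such a nontrivial network.

### A. Hidden weights and the onset of hubs

The expected degree of a snapshot $x$ turns out to be asymptotically $\lambda_Rw(x)$, where

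$$w(x)=e^{-\ell}\Big\langle \exp\Big(t\sum_ix_i\sigma_i^z\Big)\Big\rangle . \tag{5}$$

A hub is therefore a configuration to which the state responds strongly when it is applied as a weak field. Write $\pi_k(\lambda)=e^{-\lambda}\lambda^k/k!$, and define

$$\Delta=\frac1{\mathrm{tr}\,C^4}\sum_{ij}\max\big\{0,\;C_{ij}(C^3)_{ij}-[(C^2)_{ij}]^2\big\}.$$

This nondegeneracy parameter vanishes for independent spins.

**Theorem 1.** *Assume (3) and take an admissible cutoff.*

*(a) If $\ell/\ell_*\to0$, then $P_k-\pi_k(\lambda_R)\to0$ in probability for every $k$.*

*(b) For every $\Delta_0>0$ there is $c_0>0$ with the following property. If $\Delta\ge\Delta_0$ and $\ell/\ell_*$ stays in a compact subset of $(0,c_0)$, then*

$$P_k-\mathbb E_X\,\pi_k\big(\lambda_Rw(X)\big)\to0\quad\text{in probability}, \tag{6}$$

*where $w(X)$ has a bounded fourth moment and a variance bounded away from zero. Every limiting degree distribution then has variance larger than its mean, so it is not Poissonian.*

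The proof is in Appendices B and C.

### B. An example: the square-lattice quantum Ising model

Take unit nearest-neighbor couplings on an $L\times L$ lattice, with $\beta=\infty$.

**Corollary 1.** *In each of the following cases $V=O(N)$ and $\Delta\ge c$, so both parts of Theorem 1 apply.*

*(a) For every fixed $g>g_c$, with open boundaries, $\ell_*\asymp L$.*

*(b) At $g=g_c$ on the torus, suppose that $C_{ij}\asymp(1+r_{ij})^{-1-\eta}$ with $0<\eta<1/3$. Then $\ell_*\asymp L^{2\eta}$.*

*Proof.* (a) The infinite-volume susceptibility is finite for $g>g_c$ [13]. By Griffiths' inequalities, correlations in the box are at most their infinite-volume values, and the imaginary-time correlations satisfy $\langle\sigma^z_i(0)\sigma^z_j(\tau)\rangle\ge e^{-2g\tau}C_{ij}$. So $C$ has bounded row sums, and $V\asymp\mathrm{tr}\,C^4\asymp N$.

For $v=Ce_i-(C^2)_{ii}e_i$ and a neighbor $j$ of $i$, Lemma 1 in Appendix A gives

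$$(C^3)_{ii}-[(C^2)_{ii}]^2=v^TCv\ge c|v|^2\ge c\,C_{ij}^2 .$$

Here $C_{ij}$ is at least its positive value for an isolated pair. Summing over $i$ gives $\Delta\ge c$.

(b) Summation gives $V\asymp N$, $S\asymp L^{1-\eta}$ and $(C^2)_{ij}\le K(1+r_{ij})^{-2\eta}$. Hence $\mathrm{tr}\,C^4\asymp L^{4-4\eta}$. Also $(C^3)_{ij}\ge S^2\min_{kl}C_{kl}\ge cL^{1-3\eta}$. The pairs with $r_{ij}\le\rho L$ therefore contribute at least $c\rho^{1-\eta}-K\rho^{2-4\eta}$ to $\Delta$. This is positive for small fixed $\rho$. ∎

The hypothesis in (b) is standard critical scaling, with $\eta\approx0.036$ [14], and we do not prove it. The corollary makes the contrast seen in Ref. [1] quantitative. The Poisson law first fails at $\ln N_r\asymp L$ in the paramagnet, but already at $\ln N_r\asymp L^{0.073}$ at criticality. The latter scale is of order one at any accessible size. It still outgrows $\ln L$, so polynomially many critical snapshots give Poissonian degrees as $L\to\infty$.

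## III. Scale-free wave function networks

### A. Degree distribution and exponent

To measure the distance from Gaussian fluctuations, set

$$U_{ijkl}=C_{ij}C_{kl}+C_{ik}C_{jl}+C_{il}C_{jk}-\langle\sigma^z_i\sigma^z_j\sigma^z_k\sigma^z_l\rangle,\qquad U(h)=\sum_{ijkl}U_{ijkl}h_ih_jh_kh_l .$$

Let $G$ be a centered Gaussian vector with covariance $C$, and let

$$\varepsilon=t^4\,[\mathbb E\,U(G)^2]^{1/2}.$$

After passing to a subsequence, we may assume that $\theta_a\to\vartheta_a$ for each $a$, and that $\sum_a\theta_a^2\to\sum_a\vartheta_a^2+2\varsigma^2$ with $\varsigma\ge0$.

**Theorem 2.** *Assume (3), $\varepsilon\to0$, and one of the following:*

*(i) $\vartheta_1<1/2$;*

*(ii) the couplings are translation invariant and $NS\min(\beta,S)\min_{i\ne j}J_{ij}\to\infty$.*

*Then, for every admissible cutoff and every $k$,*

$$P_k-\mathbb E_W\,\pi_k(\lambda_Re^{W})\to0\quad\text{in probability},\qquad W=\varsigma\zeta_0+\sum_{a\ge1}\frac{\vartheta_a}{2}(\zeta_a^2-1), \tag{7}$$

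*where the $\zeta_a$ are independent standard normal variables.*

*If $\vartheta_1>0$, the limit law $P_k^\infty=\mathbb E\,\pi_k(\lambda e^W)$ is scale free for every $\lambda>0$. Its tail is $\sum_{j\ge k}P_j^\infty=k^{1-\alpha+o(1)}$, with*

$$\boxed{\ \alpha=1+\frac1{\vartheta_1}=1+\lim\frac{\mathrm{tr}\,C^2}{2S^2\ln N_r}\ } \tag{8}$$

*For a single soft mode, $\vartheta_2=\varsigma=0$, one has*

$$P_k^\infty\sim\lambda^{\alpha-1}\sqrt{\frac{\alpha-1}{\pi e\ln k}}\;k^{-\alpha}\qquad(k\to\infty). \tag{9}$$

Appendix D gives the proof. The logarithm of the weight (5) becomes a quadratic form in the soft modes of the snapshot. A squared Gaussian has an exponential tail, so the weight has a power-law tail. The exponent does not depend on the cutoff. It does depend on the number of snapshots, so it is not a universal critical exponent.

### B. Realization near phase transitions

**Corollary 2.** *Fix any $\alpha>1$. In each of the following cases all hypotheses of Theorem 2 hold, and the limiting degree distribution obeys (9) with this $\alpha$.*

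*(a) The state is the Lipkin–Meshkov–Glick ground state, with $J_{ij}=1/N$ and critical field $g_c=1$. Here $N^{1/3}\ll\ln N_r\ll N^{1/2}$, and $g$ is fixed by*

$$\alpha=1+\frac{N(g-g_c)}{2\ln N_r}. \tag{10}$$

*(b) The state is thermal, with fixed $\beta<\infty$ and $g>0$, on a $d$-dimensional torus of even side $L$. The couplings are*

$$J_{ij}=J\sum_{n\in\mathbb Z^d}|r_i-r_j+Ln|_1^{-d-\kappa},\qquad 0<\kappa<\min(2,d/2).$$

*Here $1\ll\ln N_r\ll L^{d/2-\kappa}$, and $J=J_L$ is suitably chosen in a fixed compact subset of $(0,\infty)$.*

The proof is in Appendix E. Case (b) includes the square lattice and any polynomial $N_r$. At $J_L$ one has $S\asymp\sqrt{N/\ell}$. Thus $S$ diverges while $S/N$ vanishes, which places the system at the onset of order.

### C. Hubs without correlations

Spin-flip symmetry is essential to Theorem 1(a). Let $\bar\Phi$ be the standard normal tail, and define $y_0$ by $N_r\bar\Phi(y_0)=1$.

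**Proposition 1.** *Take a product state with fixed $\langle\sigma_i^z\rangle=m_0\in(0,1)$, and let $1\ll\ell\ll N^{1/3}$. For the cutoff $Q=Nm_0^2+y_0\sqrt{N(1-m_0^2)}$, one has $\mathbb EP_0\to1/2$ and*

$$\mathbb EP_k\sim\frac{1}{m_0\sqrt{4\pi\ell}}\,\frac1k\qquad\text{for every fixed }k\ge1. \tag{11}$$

This is a form of the hub mechanism of Refs. [6,7], and is proved in Appendix F. Rydberg Hamiltonians generally lack spin-flip symmetry. A broad degree distribution in such data should therefore be compared with that of a product state with the same local densities.

## IV. Application 1: Intrinsic dimension and Kolmogorov complexity

The two-nearest-neighbor method [15] defines the intrinsic dimension $I_d$ by fitting a Pareto law $\Pr(r_2/r_1>u)=u^{-I_d}$. Here $r_1,r_2$ are the distances from a node to its two nearest neighbors.

**Corollary 3.** *Under the hypotheses of Theorem 1(a) or Theorem 2, $I_d\ln(r_2/r_1)$ converges in law to a unit exponential variable, with*

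$$I_d=tN=N\sqrt{\frac{2\ln N_r}{\mathrm{tr}\,C^2}} . \tag{12}$$

*Proof.* Choose $Q_0$ so that $\lambda_R=1$. Let $q_1\ge q_2\ge\dots$ be the overlaps of a node $x$ with the other nodes. By Eq. (B1), the points $t(q_j-Q_0)$ asymptotically form a Poisson process with intensity $w(x)e^{-y}dy$. The limit of $w$ is positive. Whatever its value, the gap between the top two points is a unit exponential variable. Finally $r_j=(N-q_j)/2$ and $q_1,q_2=o(N)$ in probability, so $tN\ln(r_2/r_1)=t(q_1-q_2)(1+o(1))$. ∎

By Griffiths' inequalities, expression (12) is nonincreasing in every $J_{ij}$. This is an equilibrium counterpart of the drop in $I_d$ reported in Ref. [1]. For translation-invariant systems, let $m_z=N^{-1}\sum_i\sigma_i^z$, so that $\langle m_z^2\rangle=S/N$. Equations (8) and (12) then give

$$\alpha=1+\lim\frac{1}{\big(I_d\,\langle m_z^2\rangle\big)^2}. \tag{13}$$

All three quantities can be estimated from the same snapshots.

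In this regime, $I_d$ is not the Kolmogorov complexity. By Lemma 1, every data set has probability at most $e^{-cNN_r}$. Fewer than $2^n$ data sets have descriptions shorter than $n$ bits. With probability tending to one, the complexity per snapshot is thus of order $N$, whereas $I_d=O(N^{3/4})$.

## V. Application 2: What degree-based cross-certification measures

Reference [1] compares two simulators through their degree distributions. The limit law (7) depends on the state only through the spectrum of $C$. Equal exponents at equal $N_r$ mean asymptotically equal values of $S^2/\mathrm{tr}\,C^2$.

In the Poisson regime even this information is absent. For $\ln N_r\ll L$, all the paramagnets of Corollary 1(a) have the same limiting $P_k$ at equal fractions of isolated nodes. A statistical test can separate their degree distributions only through corrections that vanish with system size.

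## VI. Conclusions and outlook

We have derived the Poissonian and scale-free laws of wave function networks from microscopic Hamiltonians. The onset of hubs, the exponent and the intrinsic dimension are all explicit functions of the correlation matrix and the number of snapshots.

These results are asymptotic, and they do not reproduce the fitted value $\alpha\simeq2.4$ of Ref. [1]. That simulation has $\ell\approx11.5$ and $\ell_*\le\sqrt N/2=4$, at a non-Gaussian critical point. The shape of the tail at such points remains open. So do the regime $\ell\gg\ell_*$, critical chains with diverging $V/N$, and the real-time Rydberg protocol. Equation (13) offers a direct test of how far the soft-mode mechanism extends to them.

## VII. Appendices

### A. Ising representation and correlation inequalities

By the Suzuki–Trotter formula, $\mu$ is the limit as $\delta\tau\to0$ of the law of the slice $\tau=0$ in a classical zero-field ferromagnet. Its spatial couplings are $J_{ij}\delta\tau$. Its temporal coupling $J_\tau$ satisfies $e^{-2J_\tau}=\tanh(g\,\delta\tau)$. Ground states follow by sending $\beta\to\infty$ at fixed $N$.

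The following facts hold for all zero-field pair ferromagnets, with repeated sites allowed. They pass to marginals and limits, which we also call ferromagnetic.

**(F1)** [9] Moments are nonnegative and nondecreasing in the couplings. Products of spins are nonnegatively correlated.

**(F2)** [10,12] For each pairing of four spins, $0\le U_{abcd}\le2\langle ab\rangle\langle cd\rangle$. Consequently the covariance of $ab$ and $cd$ satisfies

$$\big|\langle ac\rangle\langle bd\rangle-\langle ad\rangle\langle bc\rangle\big|\le\langle ab;cd\rangle\le\langle ac\rangle\langle bd\rangle+\langle ad\rangle\langle bc\rangle. \tag{A1}$$

**(F3)** ([11] and [12, Prop. 12.1]) With $I$ running over the four-element subsets of $\{1,\dots,2n\}$,

$$0\le\mathbb E\prod_aG_{i_a}-\mathbb E\prod_aX_{i_a}\le\frac32\sum_IU_{(i_a)_{a\in I}}\;\mathbb E\prod_{a\notin I}G_{i_a}.$$

Write $F\preceq F'$ if all Taylor coefficients of $F'-F$ are nonnegative. By (F1) and (F3), $0\preceq F\preceq F'$ implies $\mathbb EF(X)\le\mathbb EF'(G)$. Define

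$$Z(h)=\mathbb E\,e^{h\cdot Y},\quad Z_G(h)=e^{h^TCh/2},\quad w_s(x)=e^{-s^2V/2}Z(sx),\quad W_s(x)=\tfrac{s^2}2(x^TCx-V).$$

The weight (5) is $w_t$. For fixed $p>0$ with $p\theta_1\le1/2$,

$$\mathbb E\,e^{pW_t(X)}\le\mathbb E\,e^{pW_t(G)}=\prod_a(1-p\theta_a)^{-1/2}e^{-p\theta_a/2}\le K. \tag{A2}$$

For real $v$, let $f(\tau)$ be the imaginary-time autocorrelation of $A=\sum_iv_i\sigma_i^z$. Its spectral representation shows that $f$ is convex, that $0\le f(\tau)\le f(0)$, and that $-f'(0)=\frac12\langle[A,[H,A]]\rangle=2g\sum_iv_i^2\langle\sigma_i^x\rangle$. Therefore

$$f(0)-f(\tau)\le2g|v|^2\tau. \tag{A3}$$

**Lemma 1.** *The eigenvalues of $C$ are at least $c$, and $\max_x\mu(x)\le e^{-cN}$. For all sufficiently small $t$, all $x\in\{\pm1\}^N$ and $|y|\le\pi/2$,*

$$|Z((t+iy)x)|\le2e^{-cNy^2}Z(tx). \tag{A4}$$

*Proof.* Use the Fortuin–Kasteleyn representation, in which clusters receive independent signs. Its bonds are dominated by independent percolation in which a bond of coupling $J_e$ is open with probability $1-e^{-2J_e}$ [16].

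In this percolation, call site $i$ *cut off* if two things hold within $|\tau|\le\beta_0/3$: its world line has a closed bond on each side of $\tau=0$, and it has no open spatial bond. This event has probability at least some $p_0>0$, uniformly in small $\delta\tau$. Each bond affects at most two such events. Finner's generalized Hölder inequality [17] then shows that the number $n$ of cut-off sites obeys

$$\mathbb E\,e^{-n}\le(1-p_0+p_0e^{-2})^{N/2}.$$

Hence $\Pr(n<cN)\le e^{-cN}$ for small $c$.

Given the bonds, the cut-off spins are uniform and independent of all other spins in the slice. This gives $v^TCv\ge p_0|v|^2$ and $\mu(x)\le\mathbb E\,2^{-n}\le e^{-cN}$.

Also $Z(zx)=\mathbb E\prod_{\mathcal C}\cosh(z\sum_{i\in\mathcal C}x_i)$, with the product over clusters. Since $|\cosh(a+ib)|^2=\cosh^2a-\sin^2b$, each cut-off site contributes a factor at most $e^{-cy^2}$ relative to $y=0$. Thus

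$$|Z((t+iy)x)|\le e^{-cNy^2}Z(tx)+e^{(t-c)N}.$$

As $Z(tx)\ge1$, (A4) follows after decreasing $c$. ∎

### B. From the hidden weight to the network

**Lemma 2.** *Assume (3). Suppose that $w_t(X)$ is tight, and that $w_{t+u/\sqrt V}(X)-w_t(X)\to0$ in probability for every real $u$. Then (6) holds for every admissible cutoff.*

*Proof.* First fix $\lambda_R=\lambda$. By (4), $tQ=2\ell+O(\ln\ell)$, so $Q-tV=o(\sqrt V)$. Let $p_x=\Pr(x\cdot Y>Q)$.

*One node.* Define the tilted law $\nu_x(q)=e^{tq}\Pr(x\cdot Y=q)/Z(tx)$ on $N+2\mathbb Z$. Under $\nu_x$, the variable $(q-tV)/\sqrt V$ has Laplace transform

$$e^{u^2/2}\,w_{t+u/\sqrt V}(x)/w_t(x).$$

Fix $\delta>0$ and consider $x$ with $w_t(x)\ge\delta$. By a diagonal argument, outside a set of vanishing probability this transform tends to $e^{u^2/2}$ for all rational $u$. The tilted variable is thus asymptotically standard normal.

By (A4) and $V=O(N)$, its characteristic function is bounded by $2e^{-cy^2}$ on $|y|\le\pi\sqrt V/2$. Fourier inversion and dominated convergence give, uniformly in $q$,

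$$\sqrt V\,\nu_x(q)=\sqrt{2/\pi}\;e^{-(q-tV)^2/2V}+o(1).$$

The same bound gives $\sqrt V\nu_x(q)\le K$ for every $x$.

Now use $p_x=e^\ell w_t(x)\sum_{q>Q}e^{-tq}\nu_x(q)$. Since $1\ll1/t\ll\sqrt V$, the sum equals $(1+o(1))e^{-tQ}/(t\sqrt{2\pi V})$. If instead $w_t(x)<\delta$, the uniform bound gives $N_rp_x\le K\lambda\delta$. Letting $\delta\to0$ yields

$$N_rp_X-\lambda w_t(X)\to0\quad\text{in probability}. \tag{B1}$$

Given $x$, the degree is binomial with parameters $N_r-1$ and $p_x$. Hence $\mathbb EP_k-\mathbb E\pi_k(\lambda w_t)\to0$.

*Two nodes.* For large $N$, Chebyshev's inequality gives $p_y\le y^TCy/Q^2\le(W_t(y)+\ell)/\ell^2$. By (A2),

$$N_r\Pr(p_Y>\delta)\le Ke^{\ell-p(\delta\ell^2-\ell)}\to0 .$$

Let $p_{xx'}$ be the probability that $Y$ is linked to both $x$ and $x'$. For any $\Lambda$,

$$\mathbb E[N_rp_{XX'};\,N_rp_X\le\Lambda]=N_r\,\mathbb E[p_Y;\,X\cdot Y>Q,\ N_rp_X\le\Lambda]\le\Lambda\delta+o(1).$$

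So $N_rp_{XX'}\to0$ in probability. Two given nodes are also linked with vanishing probability. Given their configurations, the multinomial Poisson approximation makes their degrees asymptotically independent, each with a law depending on its own configuration. Therefore $\mathrm{Var}\,P_k\to0$.

*Data-dependent cutoffs.* The sum $\sum_{j\le k}P_j$ is monotone in $\lambda$. Its approximation $\sum_{j\le k}\mathbb E\pi_j(\lambda w_t)$ is $(k+1)$-Lipschitz in $\ln\lambda$. Convergence on finite grids thus gives uniform convergence on bounded ranges of $\ln\lambda$, which covers every admissible cutoff. ∎

If $w_t$ has a positive limit $w$, then $\mathbb E\,e^{-\lambda w}$ decreases continuously from 1 to 0. Together with the monotonicity of $P_0$, this proves the remarks after Eq. (4).

### C. Proof of Theorem 1

Since $\theta_1\le\ell/\ell_*$, we may assume $\theta_1\le1/16$. For $0\le s,s'\le2t$, define

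$$\Gamma(s,s')=\mathbb E[w_s(X)w_{s'}(X)]=e^{-(s^2+s'^2)V/2}\,\mathbb E\,e^{sX\cdot Y+s'X\cdot Y'}.$$

Weighting three replicas by the last exponential gives another ferromagnet. Let $\mathcal G$ be its correlation matrix, with blocks $C^{XX},C^{XY}$, and so on. Let $\mathcal A$ be the matrix of couplings between replicas. Matrix inequalities in this appendix are entrywise.

Scale $\mathcal A$ by $r\in[0,1]$. Then (A1) gives $d\mathcal G/dr\le\mathcal G\mathcal A\mathcal G$, with initial value $\mathcal G_0=\mathrm{diag}(C,C,C)$. The right side is increasing in the entries of $\mathcal G$. Comparison with the corresponding equation gives $\mathcal G\le\sum_n\mathcal G_0(\mathcal A\mathcal G_0)^n$. With $T=\sum_n(8t^2C^2)^n$, which has norm at most 2, this and (F1) imply

$$C\le C^{XX},C^{YY}\le CT,\qquad C^{XY}\le sC^2T,\qquad C^{YY'}\le ss'C^3T, \tag{C1}$$

and likewise with $Y,s$ exchanged for $Y',s'$.

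*Regularity.* In the weighted system, $\partial_s^2\ln\Gamma=\sum_{ij}\langle X_iY_i;X_jY_j\rangle-V$. By (A1) and (C1),

$$|\partial_s^2\ln\Gamma|\le\mathrm{tr}\,C^2(T^2-1)+s^2\,\mathrm{tr}\,C^4T^2\le Kt^2\,\mathrm{tr}\,C^4 .$$

By symmetry, $\partial_s\ln\Gamma=0$ at $s=0$. The same statements hold for $s'$, and $\Gamma(0,0)=1$. Thus

$$|\ln\Gamma|+t|\nabla\ln\Gamma|\le K(\ell/\ell_*)^2 .$$

In particular $w_t$ is tight, and

$$\mathbb E(w_s-w_t)^2=\Gamma(s,s)-2\Gamma(s,t)+\Gamma(t,t)\le K|s-t|/t .$$

For $s=t+u/\sqrt V$, the right side is $K|u|/\sqrt{2\ell}\to0$. Lemma 2 gives (6). If $\ell/\ell_*\to0$, both $\mathbb Ew_t=\Gamma(t,0)$ and $\mathbb Ew_t^2=\Gamma(t,t)$ tend to 1. This proves (a).

*Nonzero variance.* Let $s,s'\le t$. The lower bound in (A1), with (C1), gives

$$\partial_{s'}C^{XY'}\ge C^2-t^2C^4T^2,\qquad\partial_sC^{YY'}\ge C\,C^{XY'}-s't^2C^5T^2 .$$

Integrating from zero yields $C^{YY'}\ge ss'(C^3-2t^2C^5T^2)$. Applying (A1) once more,

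$$\begin{aligned}
\partial_s\partial_{s'}\ln\Gamma&=\sum_{ij}\langle X_iY_i;X_jY'_j\rangle\ge\sum_{ij}\max\{0,\,C^{XX}_{ij}C^{YY'}_{ij}-C^{XY'}_{ij}C^{YX}_{ij}\}\\
&\ge ss'\big[\Delta\,\mathrm{tr}\,C^4-2t^2\,\mathrm{tr}\,C^6T^2-\mathrm{tr}\,C^4(T^2-1)\big]\\
&\ge ss'(\Delta-K\theta_1)\,\mathrm{tr}\,C^4 ,
\end{aligned}$$

where $K$ is an absolute constant. Integration over $[0,t]^2$ gives

$$\ln\frac{\mathbb Ew_t^2}{(\mathbb Ew_t)^2}\ge\frac14(\Delta-K\theta_1)(\ell/\ell_*)^2 .$$

For small $c_0$, this is bounded away from zero, as is $\mathbb Ew_t$. Finally, $0\preceq Z\preceq Z_G$ and (A2) give $\mathbb Ew_t^4\le\mathbb E\,e^{4W_t(G)}\le K$. Every subsequential limit $w$ is thus nonconstant. The variance of the mixed Poisson law exceeds its mean by $\lambda^2\mathrm{Var}\,w>0$. ∎

### D. Proof of Theorem 2

*Step 1: comparison with the Gaussian weight.* Summing (F3) over all moments gives

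$$0\preceq Z_G-Z\preceq\tfrac1{16}\,U\,Z_G . \tag{D1}$$

Let $\mu'$ be a ferromagnetic or centered Gaussian law whose correlation matrix satisfies $0\le C'\le C$ entrywise. Let $G'$ be Gaussian with covariance $C'$. Suppose that $s=O(t)$ and $2s^2S\|C'\|\le1-c$. Squaring (D1) gives

$$\mathbb E_{\mu'}[(Z_G-Z)(sX)^2]\le K\,\mathbb E[U(sG')^2Z_G(sG')^2].$$

For a fixed $p>1$ close enough to 1,

$$\mathbb E\,Z_G(sG')^{2p}=\det(1-2ps^2CC')^{-1/2}\le e^{ps^2\mathrm{tr}\,CC'+Ks^4\mathrm{tr}(CC')^2}\le Ke^{ps^2V}.$$

By Gaussian hypercontractivity, every fixed moment norm of the quartic polynomial $U(G')$ is at most $K\|U(G')\|_2$. By Wick's formula, $\|U(G')\|_2\le\|U(G)\|_2$. Hölder's inequality now gives

$$\mathbb E_{\mu'}\big(w_s-e^{W_s}\big)^2\le K\varepsilon^2 . \tag{D2}$$

Under (i), take $\mu'=\mu$. We obtain

$$w_s(X)-e^{W_s(X)}\to0\quad\text{in probability whenever }s/t\to1. \tag{D3}$$

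*Step 2: arbitrary exponents.* Suppose now that (ii) holds and $\vartheta_1\ge1/2$, so $S\to\infty$. The limiting weight has infinite variance. We therefore damp the soft mode by a change of measure that preserves ferromagnetism.

Let $m=\sum_iX_i/\sqrt{NS}$. By translation invariance, the uniform vector is the top eigenvector of $C$, so $\mathbb Em^2=1$. Put

$$b=3-\mathbb Em^4=\sum_{ijkl}U_{ijkl}/(NS)^2 .$$

In the Hermite expansion of $U(G)$, the fourth Hermite polynomial of the uniform mode has coefficient $bS^4$. Hence $\varepsilon\ge\sqrt{24}\,b\theta_1^2$, and $b\to0$. By (D1),

$$0\le e^{u^2/2}-\mathbb E\,e^{um}\le bu^4e^{u^2/2}/16,$$

so $m$ is asymptotically standard normal.

By (ii), we can choose $\tau_1\le\beta/2$ with $\tau_1=o(S)$ and $NS\tau_1\min J_{ij}\to\infty$. For fixed $a>0$, reweight the imaginary-time paths by

$$\Omega=\exp\Big(-\frac a{\tau_1}\int_0^{\tau_1}m(\tau)^2d\tau\Big),$$

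and let $\mu'$ be the resulting law at $\tau=0$. During $[0,\tau_1]$, this lowers each $J_{ij}$ by $2a/(NS\tau_1)$, which leaves it nonnegative for large $N$. Thus $\mu'$ is ferromagnetic and translation invariant, and $C'\le C$.

By (A3), $\mathbb E(m(\tau)-m(0))^2\le4g\tau_1/S\to0$ on this interval. So $\Omega-e^{-am(0)^2}\to0$ in probability. Since $\Omega\le1$ and $\mathbb Em^4\le3$,

$$\frac{\|C'\|}S=\frac{\mathbb E[m(0)^2\Omega]}{\mathbb E\,\Omega}\to\frac1{1+2a}.$$

Choose $a=\vartheta_1$. Then (D2) applies, and (D3) holds under $\mu'$.

To return to $\mu$, note that $\mathbb E(-\ln\Omega)=a$. For every event $E$ and every $y>0$, splitting according to whether $\Omega<e^{-y}$ gives

$$\mu(E)\le a/y+e^y\mu'(E).$$

Events of vanishing $\mu'$ probability therefore have vanishing $\mu$ probability. This proves (D3) under (ii).

*Step 3: law of the weight.* For small $p>0$, put $s=\sqrt p\,t$. Then $\mathbb EZ_G(sX)=\mathbb E\,e^{sX\cdot G}=\mathbb EZ(sG)$. Applying (D2) to the law of $G$ gives

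$$\big|\mathbb E\,e^{pW_t(X)}-\mathbb E\,e^{pW_t(G)}\big|\le K\varepsilon .$$

The product in (A2) converges to $\mathbb E\,e^{pW}$. So the Laplace transforms of $W_t(X)$ converge to that of $W$ on an interval of positive $p$. Tilting at an interior point and using the continuity theorem gives vague convergence to the law of $W$, and hence weak convergence.

Since $W_s=(s/t)^2W_t$, Eq. (D3) verifies both hypotheses of Lemma 2 and shows that $w_t(X)$ converges in law to $e^W$. This proves (7).

*Step 4: the tail.* We have $\mathbb E\,e^{pW}<\infty$ for $0<p<1/\vartheta_1$. The limiting degree has the same finite moments, which gives the upper bound on its tail. For the lower bound, require that the other terms of $W$ exceed a fixed constant and that $\vartheta_1\zeta_1^2/2\ge\ln k+K$. This event has probability $k^{-1/\vartheta_1+o(1)}$, and on it the Poisson mean exceeds $2k$.

For a single mode, put $\lambda'=\lambda e^{-\vartheta_1/2}$. The density of $\lambda e^W$ at $y>\lambda'$ is

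$$\frac{(y/\lambda')^{-1/\vartheta_1}}{y\sqrt{\pi\vartheta_1\ln(y/\lambda')}} .$$

As a function of $y$, $\pi_k(y)$ is a probability density concentrated at $y/k=1$, with exponentially small tails. Integrating the two against each other gives (9). ∎

### E. Proof of Corollary 2

**(a) Infinite-range ground state.** We bound the error in the familiar harmonic approximation [18]. Put $\delta=g-1$, so that $N^{-2/3}\ll\delta\ll N^{-1/2}$, and put $\omega=\sqrt{g\delta}$. Let $M,M_x,M_y$ be the sums of $\sigma_i^z,\sigma_i^x,\sigma_i^y$. The ground state $\psi$ is permutation symmetric, so $M^2+M_x^2+M_y^2=N(N+2)$ in its sector. Define

$$\hat n=\frac{N-M_x}2,\qquad\hat a=\frac{\sqrt\delta\,M-i\sqrt g\,M_y}{\sqrt{2N}} .$$

Using $[M,iM_y]=2M_x$, we obtain the exact identity

$$H=\text{const}+\hat a^\dagger\hat a+\tfrac2N\,(g\hat n^2-\omega\hat n). \tag{E1}$$

In the eigenbasis of $\hat n$, take a trial state $\phi$ supported on even $n\le N/2$, with

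$$\frac{\phi_{n+2}}{\phi_n}=r\sqrt{\frac{(n+1)(N-n)}{(n+2)(N-n-1)}}\le r,\qquad r=\frac{\sqrt g-\sqrt\delta}{\sqrt g+\sqrt\delta}.$$

All components of $\hat a\phi$ cancel except the last, so $\|\hat a\phi\|^2\le KNr^{N/2-2}$. This is smaller than any inverse power of $N$. Comparison with a geometric distribution gives $\langle\hat n^2\rangle_\phi\le K/\delta$. Since $g\hat n^2-\omega\hat n\ge\hat n^2/2$, the variational principle yields

$$\|\hat a\psi\|^2\le\frac K{N\delta}=o(\sqrt\delta),\qquad\|\hat n\psi\|^2\le\frac K\delta=o(N^2).$$

For any Hermitian $F$, it follows that

$$\sqrt\delta\,\mathrm{Re}\langle FM\rangle-\tfrac{\sqrt g}2\langle[F,iM_y]\rangle=\sqrt{2N}\,\mathrm{Re}\langle F\psi|\hat a\psi\rangle=o(N^{1/2}\delta^{1/4})\,\|F\psi\| .$$

Taking $F=M$, with $\langle M^2\rangle=NS$, gives $S\sqrt\delta\to1$.

Next take $F=M^3$. We have $\frac12[M^3,iM_y]=\frac32\{M^2,M_x\}-2M_x$. By (F3), $\langle M^4\rangle\le3(NS)^2$ and $\langle M^6\rangle\le15(NS)^3$. Replacing $M_x$ by $N-2\hat n$ shows that the commutator term is $3N^2S(1+o(1))$, while the error is $o(N^2S)$. Hence $b=3-\langle M^4\rangle/(NS)^2\to0$.

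The other eigenvalues of $C$ equal $(N-S)/(N-1)\to1$. Therefore

$$V\sim N,\qquad\theta_1\sim\frac{2\ell}{N\delta}=\frac1{\alpha-1},\qquad\sum_{a\ge2}\theta_a^2=O(\ell^2/N)\to0 .$$

For four distinct sites, $U_{ijkl}$ is a constant, at most $KbS^2/N^2$. For repeated sites, $U_{iikl}=2C_{ik}C_{il}$. Thus

$$U(h)\preceq\frac{KbS^2}{N^2}\Big(\sum_ih_i\Big)^4+12\sum_ih_i^2(Ch)_i^2 .$$

This gives $\varepsilon\le K(b\theta_1^2+t^4\,\mathrm{tr}\,C^3)\to0$. Condition (ii) reduces to $S^2\to\infty$. This proves (a).

**(b) Long-range lattice.** We first adapt Aizenman's tree bound to the limit $\delta\tau\to0$; see Ref. [20] for related quantum inequalities. Let $\mathcal C_{ij}$ be the cluster of $i$ in the sum of two independent random currents with sources $\{i,j\}$ and $\emptyset$. For independent $\mathcal C_{ij}$ and $\mathcal C_{kl}$, it is known [12,19] that

$$\Pr(u\in\mathcal C_{ij})=\frac{\langle iu\rangle\langle uj\rangle}{\langle ij\rangle},\qquad U_{ijkl}\le2C_{ij}C_{kl}\Pr(\mathcal C_{ij}\cap\mathcal C_{kl}\ne\emptyset).$$

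If the clusters intersect, move forward in time from a common point. We reach a common point $u$ that either lies in the slice $\tau=0$, or whose successor is missing from one cluster. In the second case, both currents of that cluster vanish on the intervening bond, and $u$ is connected to the source without that bond.

Given all other bonds, the parity of each current on this bond is fixed. Both vanish with probability at most $\cosh^{-2}J_\tau\le4g\,\delta\tau$. A union bound gives

$$U(h)\preceq2\sum_u\big(8g\,\delta\tau+\mathbf 1_{\tau(u)=0}\big)\Big(\sum_i\langle iu\rangle h_i\Big)^4 .$$

Let $S_{\mathbf p}(\tau)\le S_{\mathbf p}$ be the imaginary-time structure factor at wave vector $\mathbf p$. For $h=G$, the inner sum is Gaussian with variance $N^{-1}\sum_{\mathbf p}S_{\mathbf p}S_{\mathbf p}(\tau)^2\le\mathrm{tr}\,C^3/N$. Hence

$$\varepsilon\le K(1+g\beta)\,t^4(\mathrm{tr}\,C^3)^2/N. \tag{E2}$$

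The couplings are reflection positive. Treating each world line as a vector spin, the infrared bound [21] gives, for $\mathbf p\ne0$,

$$\int_0^\beta S_{\mathbf p}(\tau)\,d\tau\le\frac K{\hat J(0)-\hat J(\mathbf p)}\le\frac K{J|\mathbf p|^\kappa}.$$

Combining this with (A3), for every $0<\tau_0\le\beta$,

$$S_{\mathbf p}\le\frac K{J\tau_0|\mathbf p|^\kappa}+g\tau_0 . \tag{E3}$$

For small fixed $\tau_0$ and large fixed $J$, (E3) and $\mathrm{tr}\,C=N$ give $S\ge N/2$. Then $\theta_1\ge\ell/2\to\infty$.

For small fixed $J$, (F1) bounds $C$ by the classical correlation matrix. The comparison of Appendix C, started from independent spins, bounds that matrix by $(1-\beta\mathbf J)^{-1}$, where $\mathbf J=(J_{ij})$. Then $S\le2$ and $\theta_1\to0$.

By continuity, some intermediate $J_L$ gives $\theta_1=1/(\alpha-1)$. At this coupling, (E3) and $d>2\kappa$ imply $\sum_{a\ge2}S_a^2\le KN$ and $S_2\le KL^\kappa$. Since $2\ell S^2=\theta_1V$, it follows that $V\asymp N$ and $S^2\asymp N/\ell$. Using (E2),

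$$\sum_{a\ge2}\theta_a^2\le K\ell^2L^{2\kappa-d}\to0,\qquad\varepsilon\le K\big(\ell^{-1}+\ell^2L^{2\kappa-d}\big)\to0 .$$

Finally, $NS\min J_{ij}\ge cL^{d/2-\kappa}/\sqrt\ell\to\infty$, which gives (ii). ∎

### F. Proof of Proposition 1

Put $v^2=N(1-m_0^2)$ and $z=(\sum_ix_i-Nm_0)/v$. Given $x$, the overlap is a sum of independent bounded variables, with mean $Nm_0^2+m_0vz$ and variance $v^2$. Since $y_0\sim\sqrt{2\ell}=o(N^{1/6})$, Cramér's moderate deviation theorem [22] gives $p_x\sim\bar\Phi(y_0-m_0z)$, uniformly for $|m_0z|\le1$.

Set $\xi=m_0y_0z$. Then $N_rp_x\sim e^\xi$ for bounded $\xi$, and $N_rp_x\asymp e^\xi$ for $|\xi|\le y_0$. In the latter range, the probability of a fixed degree $k\ge1$ is at most $Ke^{-|\xi|}$. Outside it, that probability is at most $Ke^{-y_0}$, because $p_x$ increases with $z$.

The variable $\xi$ lives on a lattice of vanishing spacing. By the local limit theorem for the binomial law, its mass per unit length is at most $K/y_0$. On bounded sets it is $(1+o(1))/(\sqrt{2\pi}\,m_0y_0)$. Dominated convergence gives

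$$\mathbb EP_k\sim\frac1{\sqrt{2\pi}\,m_0y_0}\int_{-\infty}^\infty\pi_k(e^\xi)\,d\xi=\frac1{\sqrt{2\pi}\,m_0y_0\,k}.$$

The same estimates give $\mathbb EP_0\to\lim\Pr(z<0)=1/2$. ∎
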